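\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dl}{\underline{d}}
\newcommand{\du}{\overline{d}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Periodic parabolic systems with general mutation]
{Principal eigenvalues of time-periodic parabolic systems with general mutation: sharp conditions and rates}
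\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the principal eigenvalue $\lambda(\omega,\rho)$ of a cooperative time-periodic parabolic system with frequency $\omega$ and diffusion rate $\rho$. For symmetric mutation, S.~Liu related its limits at $(\omega,\rho)=(0,0)$ to the critical value $C(\omega/\sqrt\rho)$ of a Hamilton-Jacobi equation. We remove the symmetry assumption and prove that $\lambda-C\to0$ for all birth-death rates if and only if the mutation matrix is irreducible on a dense set. For Lipschitz, everywhere irreducible coefficients the error is $O(\omega+\rho^{1/3})$, uniformly in $\omega/\sqrt\rho$, and both exponents are optimal. We also prove that $\lambda$ is non-decreasing in $\omega$ for all birth-death rates if and only if the mutation matrix satisfies detailed balance with constant weights.
\end{abstract}

\maketitle

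\section{\bf Introduction}

This paper deals with the eigenvalue problem
\begin{equation}\label{P}
\begin{cases}
\cL\bm\varphi:=\omega\partial_t\bm\varphi-\rho\bD\Delta\bm\varphi-\bA(x,t)\bm\varphi=\lambda\bm\varphi&\text{in }\Omega\times\R,\\
\partial_\nu\bm\varphi=0&\text{on }\partial\Omega\times\R,\\
\bm\varphi(x,t+1)=\bm\varphi(x,t)&\text{in }\Omega\times\R.
\end{cases}
\end{equation}
Here $\Omega\subset\R^N$ is a smooth bounded domain with outer normal $\nu$, the parameters $\omega,\rho$ are positive, and $\bD={\rm diag}(d_1,\dots,d_n)$ with $n\ge2$ and constants $d_i>0$. The matrix $\bA=(a_{ij})$ is continuous on $\overline\Omega\times\R$, $1$-periodic in $t$, and cooperative: $a_{ij}\ge0$ for $i\ne j$. It is also fully coupled, meaning that the directed graph with edges $\{(i,j):a_{ij}\not\equiv0\}$ is strongly connected. We do not assume that $\bA$ is symmetric.

Under these assumptions \eqref{P} has an algebraically simple principal eigenvalue $\lambda(\omega,\rho)$. Its eigenfunction and its adjoint eigenfunction are positive on $\overline\Omega\times\R$ and belong to $W^{2,1}_p$ for all $p<\infty$; see \cite{BH,Liu}.

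\subsection{Background and motivations}
We write
\[
\bA=\bM+{\rm diag}(c_1,\dots,c_n),
\]
where $\bM=(m_{ij})$ has zero row sums. In a population with $n$ phenotypes, $\bM$ describes mutation and $c=(c_i)$ collects the birth-death rates. The population persists when $\lambda<0$.

For a cooperative matrix $\bB$, let $\mu(\bB)$ be its largest real eigenvalue, and set
\[
h(q,\bB)=\mu(q\bD+\bB),\qquad H(p,\bB)=h(|p|^2,\bB),\qquad
L(\xi,\bB)=\max_{p\in\R^N}\{p\cdot\xi-H(p,\bB)\}.
\]
For $\vartheta>0$ define
\begin{equation}\label{defC}
C(\vartheta)=\lim_{k\to\infty}\frac1k\,\inf_{\gamma\in H^1(0,k;\overline\Omega)}\int_0^kL\big(\vartheta\gamma',\bA(\gamma,t)\big)\dd t .
\end{equation}
This is the critical value of the Hamilton-Jacobi problem
\begin{equation}\label{HJ}
\vartheta\partial_tU+H(\nabla U,\bA(x,t))=-C(\vartheta),\qquad \partial_\nu U=0,\qquad U(x,t+1)=U(x,t);
\end{equation}
see Remark \ref{same}. We also set
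\[
C(0)=\underline C:=-\int_0^1\max_{x\in\overline\Omega}\mu(\bA(x,t))\dd t,\qquad
C(\infty)=C_*:=-\max_{x\in\overline\Omega}\int_0^1\mu(\bA(x,t))\dd t .
\]
Extending the scalar result of Liu and Lou \cite{LL}, Liu obtained the following.

\begin{theorem}[{\cite[Theorem 1.2]{Liu}}]\label{thmLiu}
Let $\bA(x,t)$ be symmetric and irreducible at every point. If $(\omega,\rho)\to(0,0)$ and $\omega/\sqrt\rho\to\vartheta\in[0,\infty]$, then $\lambda(\omega,\rho)\to C(\vartheta)$.
\end{theorem}

The statement in \cite{Liu} assumes only full coupling in place of irreducibility. Its proof, however, uses a positive eigenvector of $\bA(x,t)$ at each point, and we shall see that full coupling is not enough. For symmetric $\bA$, Liu also proved that $\lambda$ is non-decreasing in $\omega$ \cite[Theorem 1.4]{Liu}, which extends results for scalar equations \cite{LLPZ} and patch models \cite{LLS}. The case $\vartheta=0$ of Theorem \ref{thmLiu} relies on that monotonicity theorem. Non-symmetric mutation, and monotonicity in particular, are left open in \cite{Liu}.

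Without symmetry, limits in one parameter are studied in \cite{BH,GM}. More is known when $\bA$ does not depend on $x$. In that case $\lambda\to-\int_0^1\mu(\bA(t))\dd t$ as $\omega\to0$ for irreducible matrices \cite{BLSS1}, and this can fail for reducible ones \cite{BLSS2,MSS}. Non-monotone examples with asymmetric dispersal are given in \cite{MSS}. Recent work in other directions treats principal Floquet bundles \cite{LLW} and elliptic systems with drifts \cite{Liu2}.

We determine exactly for which mutation matrices the limit theorem and the monotonicity in $\omega$ hold, and we find the optimal rate of convergence.

\subsection{Main results I: asymptotics}
Below, $K$ denotes positive constants independent of $\omega$ and $\rho$.

\begin{theorem}\label{thmA}
The function $C$ is continuous and non-decreasing on $[0,\infty]$, and it is concave as a function of $\vartheta^2$. Moreover:
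\begin{itemize}
\item[(i)] If $\bM(x,t)$ is irreducible for all $(x,t)$ in a dense subset of $\Omega\times\R$, then for every $c$,
\begin{equation}\label{lim}
\lim_{(\omega,\rho)\to(0,0)}\big[\lambda(\omega,\rho)-C(\omega/\sqrt\rho)\big]=0 .
\end{equation}
\item[(ii)] Otherwise there is a smooth $c$ such that $\lambda(\omega,\rho)\ge C_*+1-K\sqrt\rho$ whenever $\omega\ge\sqrt\rho$. Thus \eqref{lim} fails, even if $\bM$ is symmetric.
\end{itemize}
\end{theorem}

Part (i) contains all three regimes of Theorem \ref{thmLiu}. To obtain a rate we assume, for some $\alpha\in(0,1]$:
\begin{itemize}
\item[$({\rm H}_\alpha)$] $\bA$ is irreducible at every point of $\overline\Omega\times\R$, and $|\bA(x,t)-\bA(y,s)|\le K(|x-y|^\alpha+|t-s|)$.
\end{itemize}

\begin{theorem}\label{thmB}
Under $({\rm H}_\alpha)$,
\begin{equation}\label{rate}
\big|\lambda(\omega,\rho)-C(\omega/\sqrt\rho)\big|\le K\big(\omega+\rho^{\frac{\alpha}{2+\alpha}}\big)\qquad\text{for all }\omega,\rho>0 .
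\end{equation}
For each $\alpha$ there is a system satisfying $({\rm H}_\alpha)$ for which the left side is at least $K^{-1}(\omega+\rho^{\frac{\alpha}{2+\alpha}})$ for all small $\omega$ and $\rho$. When $\alpha=1$ its coefficients are real analytic.
\end{theorem}

In particular, no smoothness assumption improves the rate $\omega+\rho^{1/3}$. Scalar equations are included by taking all $d_i$ equal and all $c_i$ equal, and we do not know of an earlier two-sided estimate uniform in $\omega/\sqrt\rho$ even for them. In terms of the viscosity $\eps=\sqrt\rho$, the rate for $\alpha=1$ and fixed $\vartheta$ is $\eps^{2/3}$. For comparison, known rates for scalar initial value problems include $\eps|\log\eps|$ for quadratic Hamiltonians without boundary \cite{CD}, and $\sqrt\eps$, with one-sided improvements, for Neumann problems in convex domains \cite{Go}.

\subsection{Main results II: monotonicity and level sets}
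The next theorem answers the monotonicity question of \cite{Liu}. Up to a constant rescaling of the components, symmetry is necessary.

\begin{theorem}\label{thmC}
Fix $\rho>0$ and a continuous, fully coupled $\bM$. The following are equivalent.
\begin{itemize}
\item[(i)] For every $c$, the function $\omega\mapsto\lambda(\omega,\rho)$ is non-decreasing.
\item[(ii)] There are constants $\pi_i>0$ such that $\pi_im_{ij}(x,t)=\pi_jm_{ji}(x,t)$ for all $i,j,x,t$.
\end{itemize}
If {\rm(ii)} fails, then {\rm(i)} fails for smooth functions $c$ of arbitrarily small supremum norm.
\end{theorem}

Although monotonicity is lost in general, the level sets can still be located near the origin.

\begin{corollary}\label{cor}
Assume $({\rm H}_\alpha)$ and let $\underline C<\ell<C_*$. The equation $C(\vartheta)=\ell$ has a unique root $\vartheta_\ell$. There are $r,K>0$ such that, for $\omega,\rho\in(0,r)$, the difference $\lambda(\omega,\rho)-\ell$ has the sign of $\omega-\vartheta_\ell\sqrt\rho$ whenever
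\[
|\omega-\vartheta_\ell\sqrt\rho|>K\rho^{\frac12+\frac{\alpha}{2+\alpha}} .
\]
\end{corollary}

For Lipschitz coefficients the level set therefore satisfies $\omega=\vartheta_\ell\sqrt\rho+O(\rho^{5/6})$ near the origin. In the symmetric case, \cite[Theorem 5.4]{Liu} places it between two multiples of $\sqrt\rho$.

\subsection{Organization of the paper}
Section \ref{S2} collects facts on Perron eigenvalues and proves bounds for \eqref{HJ} that are uniform in $\vartheta$. Theorems \ref{thmA} and \ref{thmB} are proved in Section \ref{S3}, Theorem \ref{thmC} in Section \ref{S4}, and Corollary \ref{cor} in Section \ref{S5}.

\section{\bf Preliminaries}\label{S2}

We write $\dl=\min d_i$, $\du=\max d_i$, $|\bB|=\max|b_{ij}|$, and $[z]=\max_iz_i-\min_iz_i$ for a vector $z$. Like $K$, the letter $\kappa$ denotes positive constants independent of $\omega,\rho,\vartheta$, which may change from line to line.

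Let $\bm\psi\in W^{2,1}_p$ be positive and periodic. Integration against the adjoint eigenfunction shows that
\begin{equation}\label{comp}
\cL\bm\psi\ge\ell\bm\psi\ \text{ a.e.\ and }\ \partial_\nu\bm\psi\ge0\quad\Longrightarrow\quad\lambda\ge\ell,
\end{equation}
and likewise with all inequalities reversed. Hence $\lambda$ is bounded, non-increasing in the entries of $\bA$, and $1$-Lipschitz in $c$ for the supremum norm.

The function $h(\cdot,\bB)$ is convex \cite{Co}, with slopes in $[\dl,\du]$. Also $h(q,\bB)\ge\du q-|\bB|$, because $\mu$ dominates every diagonal entry. Therefore
\begin{equation}\label{Lb}
\frac{|\xi|^2}{4\du}-\mu(\bB)\le L(\xi,\bB)\le\min\Big\{\frac{|\xi|^2}{4\dl}-\mu(\bB),\ \frac{|\xi|^2}{4\du}+|\bB|\Big\}.
\end{equation}
Bounding $h$ from below by its supporting lines gives
\begin{equation}\label{Lmin}
L(\xi,\bB)=\min\Big\{\frac{|\xi|^2}{4d}+qd-h(q,\bB):\ q\ge0,\ d\in\partial_qh(q,\bB)\Big\}.
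\end{equation}
The minimum is attained at $q=|p|^2$, where $p$ is the maximizer in the definition of $L$, since $\xi=2dp$ for some $d\in\partial_qh(|p|^2,\bB)$.

If $\bB$ is irreducible, let $v(q,\bB)$ and $w(q,\bB)$ be the positive right and left eigenvectors of $q\bD+\bB$, normalized by $\sum v_i=\sum v_iw_i=1$. Put $\pi_i(q,\bB)=v_iw_i$. These quantities and $h$ are smooth in $(q,\bB)$, and
\[
\partial_qh=\sum_i\pi_id_i,\qquad \partial h/\partial b_{ij}=w_iv_j .
\]

Let $\cK$ be a compact set of irreducible cooperative matrices. There is $\beta>0$ such that, for each $\bB\in\cK$, the pairs $i\neq j$ with $b_{ij}\ge\beta$ form a strongly connected graph. Following a path from a smallest to a largest entry of $z$, we see that
\begin{equation}\label{edge}
\text{for all }\bB\in\cK,\ z\in\R^n\text{ there are }i\ne j\text{ with }b_{ij}\ge\beta,\ \ z_j-z_i\ge[z]/n .
\end{equation}

Part (ii) of the next lemma is a stable form of the Donsker-Varadhan formula \cite{DV}.

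\begin{lemma}\label{matrix}
Let $\cK$ be as above and convex, and let $\bB,\bB'\in\cK$.
\begin{itemize}
\item[(i)] For $q\ge0$ we have $|h(q,\bB)-h(q,\bB')|\le K(1+q)^{n-1}|\bB-\bB'|$.
\item[(ii)] For $q$ in a bounded subset of $\R$ and all $z\in\R^n$,
\[
\sum_{i,j}\pi_ib'_{ij}e^{z_j-z_i}\ge h-q\,\partial_qh+\kappa[z-\log v]^2-K|\bB-\bB'|,
\]
where $h,\partial_qh,v,\pi$ are evaluated at $(q,\bB)$.
\end{itemize}
\end{lemma}

\begin{proof}
If $i\ne j$ and $b_{ij}\ge\beta$, then $\beta v_j\le(h-qd_i-b_{ii})v_i\le K(1+q)v_i$. Hence $w_iv_j=\pi_iv_j/v_i\le K(1+q)^{n-1}$ for all $i,j$. This gives (i).

For (ii), set $y=z-\log v$ and $F_{ij}=w_ib_{ij}v_j$. The $i$-th row and the $i$-th column of $F$ both sum to $\pi_i(h-qd_i)$. Thus
\[
\sum_{i,j}\pi_ib_{ij}e^{z_j-z_i}=h-q\,\partial_qh+\sum_{i\ne j}F_{ij}\big(e^{y_j-y_i}-1-(y_j-y_i)\big),
\]
and the last sum is at least $\kappa[y]^2$ by \eqref{edge}. When $[y]$ is bounded, replacing $\bB$ by $\bB'$ changes the left side by at most $K|\bB-\bB'|$. When $[y]$ is large, \eqref{edge} applied to $\bB'$ bounds the left side of (ii) from below by $K^{-1}e^{[z]/n}-K$, which exceeds the right side.
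\end{proof}

\begin{lemma}\label{Cprop}
The limit \eqref{defC} exists. The function $C$ is continuous and non-decreasing on $[0,\infty]$ and concave in $\vartheta^2$. If continuous, periodic, cooperative matrices $\bA'$ converge uniformly to $\bA$, then $C_{\bA'}\to C_{\bA}$ uniformly in $\vartheta$.
\end{lemma}

\begin{proof}
The infima $I_k$ in \eqref{defC} are superadditive, so the limit exists and $C\ge I_1$. By \eqref{Lmin}, $L$ is concave and non-decreasing in $|\xi|^2$. Hence $C$ is concave and non-decreasing in $\vartheta^2$, and continuous on $(0,\infty)$. Using \eqref{Lb} and constant curves, we get $\underline C\le C\le C_*$.

Given $\tau>0$, there is a smooth $1$-periodic curve in $\Omega$ with $-\int_0^1\mu(\bA(\gamma,t))\dd t\le\underline C+\tau$. Then $C(\vartheta)\le\underline C+\tau+K_\tau\vartheta^2$, which gives continuity at $0$. As $\vartheta\to\infty$, almost minimizing curves for $I_1$ have diameter $O(1/\vartheta)$ by \eqref{Lb}. So $I_1\ge C_*-o(1)$, which gives continuity at $\infty$.

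Finally, $H$ is continuous and $H=\du|p|^2+O(1)$. Hence, for bounded and sufficiently close $\bB,\bB'$, and for all $p$,
\[
H(p,\bB')\le H(p,\bB)+\tau(1+\dl|p|^2)\le H(\sqrt{1+\tau}\,p,\bB)+\tau .
\]
Together with concavity this yields
\[
C_{\bA'}(\vartheta)\ge C_{\bA}(\vartheta/\sqrt{1+\tau})-\tau\ge C_{\bA}(\vartheta)-\tau(C_*-\underline C)-\tau .
\]
The roles of $\bA$ and $\bA'$ can be exchanged.
\end{proof}

The following proposition is of weak KAM type. Its point is that $K$ does not depend on $\vartheta$.

\begin{proposition}\label{KAM}
Assume $({\rm H}_\alpha)$ and let $\vartheta>0$.
\begin{itemize}
\item[(i)] Problem \eqref{HJ} has a Lipschitz viscosity solution with $|\nabla U|+\vartheta|\partial_tU|\le K$.
\item[(ii)] There is a Lipschitz curve $\gamma:(-\infty,0]\to\overline\Omega$ with $\vartheta|\gamma'|\le K$ and
\[
\lim_{k\to\infty}\frac1k\int_{-k}^0L(\vartheta\gamma',\bA(\gamma,t))\dd t=C(\vartheta).
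\]
If $p(t)$ is the maximizer in $L(\vartheta\gamma',\bA(\gamma,t))$, then $E(t)=H(p(t),\bA(\gamma(t),t))$ agrees a.e.\ with a $K$-Lipschitz function.
\end{itemize}
\end{proposition}

\begin{proof}
The convex hull $\cK$ of the range of $\bA$ is compact and consists of irreducible matrices, so Lemma \ref{matrix} applies.

{\it Step 1. Truncation.} For $R\ge1$ set
\[
h_R(q,\bB)=h(\min\{q,R\},\bB)+\du(q-R)_+,\qquad L_R(s,\bB)=\max_{p\in\R}\{ps-h_R(p^2,\bB)\}.
\]
The function $h_R$ is convex in $q$ with slopes in $[\dl,\du]$, and $h\le h_R\le\mu(\bB)+\du q$. Hence $L_R$ is $C^1$ in $s$, and for $s\ge0$ the maximizer $p=\partial_sL_R$ satisfies $2\dl p\le s\le2\du p$. Also $L_R(|\xi|,\bB)\le L(\xi,\bB)$, with equality if $|\xi|\le2\dl\sqrt R$. With $K$ independent of $R$,
\begin{equation}\label{LR}
\Big|L_R(s,\bB)-\frac{s^2}{4\du}\Big|\le K,\qquad
|L_R(s,\bB)-L_R(s,\bB')|\le K(1+\min\{s^2,R\})^{n-1}|\bB-\bB'| .
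\end{equation}

Let $S(y,r;x,t)$ be the least value of $\int_r^tL_R(\vartheta|\gamma'|,\bA(\gamma,\cdot))$ over $H^1$ curves in $\overline\Omega$ from $y$ to $x$. By the direct method it is attained and lower semicontinuous in $(y,x)$. It is also upper semicontinuous. Indeed, to move $x$ by a distance $\tau$, append an arc of length $O(\tau)$ to the arc traced in the last $\tau$ units of time, and traverse both at constant speed. The extra cost is $o(1)$. The same works for $y$.

For a continuous cost $S_1$ on a compact metric space, there are a constant $C_R$ and a continuous $V_0$ with $V_0(x)+C_R=\min_y\{V_0(y)+S_1(y,x)\}$. This is the discrete weak KAM theorem \cite{Za}, a consequence of Schauder's theorem applied modulo constants. Take $S_1(y,x)=S(y,0;x,1)$ and, for any integer $k>-t$, put
\[
V(x,t)=\min_y\{V_0(y)+S(y,-k;x,t)\}-C_R(t+k).
\]
Then $V$ is independent of $k$, bounded and $1$-periodic, and $|C_R|\le K$. Every curve in $\overline\Omega$ satisfies
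\begin{equation}\label{DPP}
V(\gamma(t),t)-V(\gamma(r),r)\le\int_r^t\big[L_R(\vartheta|\gamma'|,\bA(\gamma,\cdot))-C_R\big],\qquad r<t .
\end{equation}
By concatenating minimizers, each $(x,t_0)$ is the endpoint of a curve on $(-\infty,t_0]$ along which equality always holds. We call such curves calibrated.

{\it Step 2. Calibrated curves have bounded speed.} Let $\gamma$ be calibrated and $s=\vartheta|\gamma'|$. Traverse the arc $\gamma([t-1,t])$ at half speed during $[t-2,t]$. By \eqref{LR}, \eqref{DPP} and the periodicity of $V$,
\[
\frac1{4\du}\int_{t-1}^ts^2-K\le V(\gamma(t),t)-V(\gamma(t-1),t-2)\le\frac1{8\du}\int_{t-1}^ts^2+K .
\]
Hence $\int_{t-1}^ts^2\le K$.

On any interval $I$, compare $\gamma$ with its constant-speed reparametrization. By \eqref{LR} we get $|I|^{-1}\int_I(s-s_I)^2\le K$, where $s_I$ is the mean of $s$ on $I$. So the means of $s$ on $[t-2^{-j},t]$ and $[t-2^{-j-1},t]$ differ by at most $K$, and
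\begin{equation}\label{BMO}
\frac1\tau\int_{t-\tau}^ts\le K(1+|\log\tau|),\qquad0<\tau\le1 .
\end{equation}

Next we use the Du Bois-Reymond argument. Let $E=s\,\partial_sL_R-L_R=h_R(p^2,\bA)$ along $\gamma$. For $\chi\in C_c^\infty(-\infty,t_0)$, the change of time $t\mapsto t+\sigma\chi(t)$ shows that
\[
\sigma\mapsto\int_{{\rm supp}\,\chi}L_R\Big(\frac{s}{1+\sigma\chi'},\bA(\gamma(t),t+\sigma\chi)\Big)(1+\sigma\chi')\dd t
\]
has a local minimum at $\sigma=0$. Since $\bA$ is Lipschitz in $t$, \eqref{LR} and dominated convergence give
\[
\Big|\int E\chi'\Big|\le K\int(1+\min\{s^2,R\})^{n-1}|\chi| .
\]
Thus $E$ agrees a.e.\ with a Lipschitz function, and $|E'|\le K(1+s^2)^{n-1}$.

For a suitable $K$, the function $\tilde E=E+K$ is at least $1$ and comparable to $1+s^2$. Hence $|(\tilde E^{-n})'|\le K$, and $\tilde E\ge\tilde E(t)/2$ on $[t-\tau,t]$ for $\tau=\kappa\tilde E(t)^{-n}$. Now \eqref{BMO} gives $\tilde E(t)^{1/2}\le K(1+\log\tilde E(t))$. We conclude that $s\le K$ and $|E'|\le K$, uniformly in $R$ and $\vartheta$.

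{\it Step 3. Conclusion.} Fix $R$ so large that $s<2\dl\sqrt R$ on calibrated curves. Then \eqref{DPP} holds with $L(\vartheta\gamma',\cdot)$ in place of $L_R$, still with equality on calibrated curves. As $V$ is bounded, $C_R=C(\vartheta)$, and (ii) follows.

Constant curves give $V(x,t)\le V(x,t-\tau)+K\tau$. Now take a calibrated curve ending at $(x,t)$, and traverse its last $2\tau$ units at double speed during $[t-2\tau,t-\tau]$. This gives $V(x,t-\tau)\le V(x,t)+K\tau$. Joining $y$ to $x$ in time $\vartheta|x-y|$ then gives $V(x,t)-V(y,t)\le K\vartheta|x-y|$. So $U=V/\vartheta$ satisfies the bounds in (i).

As usual, calibrated curves give the supersolution inequality on all of $\overline\Omega\times\R$. Suppose $U-\phi$ has a maximum at $(x,t)$, where either $x\in\Omega$, or $x\in\partial\Omega$ and $\partial_\nu\phi>0$. The vector $\xi=\nabla_pH(\nabla\phi,\bA)$ is a positive multiple of $\nabla\phi$. Hence a short segment arriving at $x$ with velocity $\xi/\vartheta$ lies in $\overline\Omega$. Applying \eqref{DPP} to it gives $\vartheta\partial_t\phi+H(\nabla\phi,\bA)\le-C(\vartheta)$. Thus $U$ solves \eqref{HJ}.
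\end{proof}

\begin{remark}\label{same}
In \cite{Liu}, $C(\vartheta)$ is defined as the constant for which \eqref{HJ} has a Lipschitz viscosity solution. This constant is unique by comparison; see \cite{Is} and \cite[Lemma 3.2]{Liu}. Under $({\rm H}_\alpha)$ it equals \eqref{defC} by Proposition \ref{KAM}. For continuous $\bA$, a Lipschitz solution is an approximate sub- and supersolution for nearby smooth matrices with positive off-diagonal entries. So, by Lemma \ref{Cprop}, the two definitions agree whenever a Lipschitz solution exists.
\end{remark}

\section{\bf Asymptotic analysis near the origin}\label{S3}

In this section $\eps=\sqrt\rho$ and $\vartheta=\omega/\eps$. Let $\zeta\in C^\infty(\R^N)$ equal the signed distance to $\partial\Omega$ near $\partial\Omega$, with $\nabla\zeta=\nu$ on $\partial\Omega$. Fix a radial $\chi\in C_c^\infty(B_1)$ with $\int\chi^2=1$, and let $\eta(x)=\delta^{-N}\chi^2(x/\delta)$. Since $\int\nabla\eta=0$, the Cauchy-Schwarz inequality gives, for every constant $a$,
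\begin{equation}\label{moll}
|\nabla(\eta*f)|\le\frac K\delta\big(\eta*|f-a|^2\big)^{1/2}.
\end{equation}

When $({\rm H}_\alpha)$ is assumed we take
\[
\delta=\rho^{\frac1{2+\alpha}},\qquad\text{so that}\qquad \eps^2/\delta^2=\delta^\alpha=\rho^{\frac{\alpha}{2+\alpha}} .
\]
Since $\lambda$ and $C$ are bounded, we may suppose that $\omega\le1$ and $\delta$ is small. Then $\eps\le\delta\le\delta^\alpha$. We extend functions across $\partial\Omega$ evenly under the reflection $T(x)=x-2\zeta(x)\nabla\zeta(x)$, and set $\bA^\delta=\eta*\bA$. This matrix takes values in the convex hull $\cK$ of the range of $\bA$, and
\begin{equation}\label{Ad}
|\bA^\delta-\bA|+\delta|\nabla\bA^\delta|+\delta^2|\nabla^2\bA^\delta|\le K\delta^\alpha,\qquad|\partial_t\bA^\delta|\le K .
\end{equation}

The lower bound uses a perturbed test function \cite{Ev}. Following an idea of Evans and Gomes \cite{EG}, we control the second derivatives of a mollified solution by the gain in Jensen's inequality.

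\begin{proposition}\label{lower}
Under $({\rm H}_\alpha)$, $\lambda(\omega,\rho)\ge C(\vartheta)-K(\omega+\delta^\alpha)$.
\end{proposition}

\begin{proof}
Let $U$ be given by Proposition \ref{KAM}, extended by reflection, and let $W=\eta*U$. Then $|\nabla^jW|\le K\delta^{1-j}$ for $j=1,2,3$.

{\it Step 1. Second derivatives of $W$.} The function $U$ satisfies \eqref{HJ} a.e.\ in $\Omega\times\R$. Within distance $\delta$ of $\partial\Omega$, the Jacobian matrix of $T$ is orthogonal up to $O(\delta)$. Hence there is $K_1$ such that, for a.e.\ $t$, all $x\in\overline\Omega$ and a.e.\ $y\in B_\delta(x)$,
\[
0\le g(y):=K_1\delta^\alpha-C(\vartheta)-\vartheta\partial_tU(y,t)-H(\nabla U(y,t),\bA^\delta(x,t))\le K .
\]
Let $\av{\cdot}$ denote the average in $y$ with weight $\eta(x-y)$. The function $H(p,\bB)-\dl|p|^2$ is convex in $p$, so
\[
\Gamma(x,t):=K_1\delta^\alpha-C(\vartheta)-\vartheta\partial_tW-H(\nabla W,\bA^\delta)\ge\av{g}+\dl\,\av{|\nabla U-\nabla W(x,t)|^2}.
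\]
Moreover, $\vartheta\partial_tU(y,t)$ differs from a quantity independent of $y$ by at most $g(y)+K|\nabla U(y,t)-\nabla W(x,t)|$, and $g^2\le Kg$. Applying \eqref{moll} to $\nabla U$ and to $\vartheta\partial_tU$, we obtain
\begin{equation}\label{gap}
|\nabla^2W|+\vartheta|\nabla\partial_tW|\le K\sqrt\Gamma/\delta .
\end{equation}

{\it Step 2. Boundary values.} Let $x_0\in\partial\Omega$, and let $T_0$ be the reflection in the tangent plane at $x_0$. On $B_{2\delta}(x_0)$ we have $T=T_0+O(\delta^2)$ and $U\circ T=U$, so $|U-U\circ T_0|\le K\delta^2$. As $\eta$ is radial, $W-W\circ T_0=\eta*(U-U\circ T_0)$. Differentiating at $x_0$ gives $\partial_\nu W=O(\delta)$, and $\nabla^2W(\nu,e)=O(1)$ for unit tangent vectors $e$. Since $\nabla^2W(\nu,\nu)=O(1/\delta)$, it follows that
\begin{equation}\label{bdry}
|\partial_\nu W|\le K\delta,\qquad\big|\partial_\nu|\nabla W|^2\big|\le K\qquad\text{on }\partial\Omega\times\R .
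\end{equation}

{\it Step 3. A supersolution.} Put $y_i=\log v_i(|\nabla W|^2,\bA^\delta)$. These functions are bounded. By \eqref{Ad} and \eqref{bdry},
\[
|\nabla y_i|\le K(|\nabla^2W|+\delta^{\alpha-1}),\qquad|\Delta y_i|\le K\delta^{-2},\qquad|\partial_ty_i|\le K(1+|\nabla\partial_tW|),
\]
and $|\partial_\nu y_i|\le K\delta^{\alpha-1}$ on the boundary. Define
\[
\psi_i=\exp\Big(\frac{-W+K_2\delta^\alpha\zeta}{\eps}+y_i\Big).
\]
For a large fixed $K_2$ we have $\partial_\nu\psi_i\ge0$. Almost everywhere,
\begin{align*}
\frac{(\cL\bm\psi)_i}{\psi_i}={}&-\vartheta\partial_tW+\omega\partial_ty_i-d_i\big|\nabla W-K_2\delta^\alpha\nabla\zeta-\eps\nabla y_i\big|^2\\
&+\eps d_i\Delta(W-K_2\delta^\alpha\zeta)-\eps^2d_i\Delta y_i-\sum_ja_{ij}e^{y_j-y_i}.
\end{align*}
By the choice of $y$, we have $d_i|\nabla W|^2+\sum_ja^\delta_{ij}e^{y_j-y_i}=H(\nabla W,\bA^\delta)$. Hence, by \eqref{gap},
\begin{align*}
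\frac{(\cL\bm\psi)_i}{\psi_i}&\ge-\vartheta\partial_tW-H(\nabla W,\bA^\delta)-K(\omega+\delta^\alpha)-K\eps\big(|\nabla^2W|+\vartheta|\nabla\partial_tW|\big)\\
&\ge C(\vartheta)+\Gamma-K\frac\eps\delta\sqrt\Gamma-K(\omega+\delta^\alpha)\ \ge\ C(\vartheta)-K(\omega+\delta^\alpha).
\end{align*}
The result follows from \eqref{comp}.
\end{proof}

For upper bounds we average the logarithmic form of \eqref{P} against a moving probability measure, in the spirit of \cite{DV}.

\begin{lemma}\label{avg}
Let $\delta>0$, and let $\gamma$ be a Lipschitz curve with $\overline{B_\delta(\gamma(t))}\subset\Omega$. Let $\pi(t)$ be a Lipschitz family of probability vectors. Write $\av f=(\eta*f)(\gamma(t),t)$ and $z_i=\log\varphi_i$, where $\bm\varphi$ is the principal eigenfunction. Set
\[
\xi=\vartheta\gamma',\qquad P_i=\eps\av{\nabla z_i},\qquad Y=\sum_i\pi_i\av{z_i},\qquad \Phi=-\sum_i\pi_i\big(\xi\cdot P_i+d_i|P_i|^2\big).
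\]
Then, for a.e.\ $t$,
\begin{equation}\label{master}
\lambda\le\omega Y'+\Phi-\omega\sum_i\pi_i'\av{z_i}-\sum_{i,j}\pi_i\av{a_{ij}e^{z_j-z_i}}+K\frac{\eps^2}{\delta^2}.
\end{equation}
Moreover, $\Phi\le|\xi|^2/(4\dl)$. If $\pi(t)$ is supported in $J$ and $v\in(0,\infty)^J$, then also
\begin{equation}\label{Phi}
\Phi\le\frac{|\xi|^2}{4d}+K|\xi|\frac\eps\delta X,\qquad\text{where }\ d=\sum_i\pi_id_i,\quad X=\av{[z|_J-\log v]^2}^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{P},
\[
\lambda=\omega\partial_tz_i-\eps^2d_i(\Delta z_i+|\nabla z_i|^2)-\sum_ja_{ij}e^{z_j-z_i}.
\]
We have $\omega\av{\partial_tz_i}=\omega\av{z_i}'-\xi\cdot P_i$. By \eqref{moll} and Young's inequality,
\[
-\eps^2\av{\Delta z_i}\le\av{|\eps\nabla z_i-P_i|^2}+K\eps^2/\delta^2=\eps^2\av{|\nabla z_i|^2}-|P_i|^2+K\eps^2/\delta^2 .
\]
Averaging the equations and summing with weights $\pi_i$ gives \eqref{master}.

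The first bound on $\Phi$ follows by completing squares. For the second, fix $j\in J$. Since $\sum_i\pi_i(1-d_i/d)=0$,
\[
\Phi=-\sum_i\pi_id_i\Big(\frac{\xi\cdot P_i}{d}+|P_i|^2\Big)-\sum_i\pi_i\Big(1-\frac{d_i}d\Big)\xi\cdot(P_i-P_j).
\]
The first term is at most $|\xi|^2/(4d)$. For $i\in J$, \eqref{moll} applied to $z_i-z_j$ gives $|P_i-P_j|\le K\eps X/\delta$.
\end{proof}

\begin{proposition}\label{upper}
Under $({\rm H}_\alpha)$, $\lambda(\omega,\rho)\le C(\vartheta)+K(\omega+\delta^\alpha)$.
\end{proposition}

\begin{proof}
Let $\gamma,p,E$ be as in Proposition \ref{KAM}(ii), and put $\bB(t)=\bA^\delta(\gamma(t),t)$. Since $h(\cdot,\bB)$ has slopes in $[\dl,\du]$, there is a unique $q(t)\in\R$ with $h(q(t),\bB(t))=E(t)$. It satisfies $q=|p|^2+O(\delta^\alpha)$ a.e. Take $\pi$ and $v$ at $(q(t),\bB(t))$. By \eqref{Ad},
\[
\omega|\pi'|\le K\omega(|E'|+|\bB'|)\le K\omega(1+\delta^{\alpha-1}/\vartheta)\le K(\omega+\delta^\alpha).
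\]

Apply Lemma \ref{avg} to the curve $\gamma-2\delta\nabla\zeta(\gamma)$, which stays in $\Omega$ at distance at least $2\delta$ from $\partial\Omega$. Then $\xi=\vartheta\gamma'+O(\delta)$, and $|\bA(x,t)-\bB(t)|\le K\delta^\alpha$ on the ball of averaging. Since $\sum\pi_i'=0$, we have $|\sum_i\pi_i'\av{z_i}|\le K|\pi'|(1+X)$. Combining \eqref{master}, \eqref{Phi} and Lemma \ref{matrix}(ii), we find
\[
\lambda\le\omega Y'+\Big\{\frac{|\xi|^2}{4d}+qd-h(q,\bB)\Big\}+K(\omega+\delta^\alpha)(1+X)+K\frac\eps\delta X-\kappa X^2,
\]
where $d=\partial_qh(q,\bB)$. By \eqref{Lmin} and the smoothness of $h$, the term in braces equals $L(\vartheta\gamma',\bA(\gamma,t))+O(\delta^\alpha)$. Maximizing over $X$ gives
\[
\lambda\le\omega Y'+L(\vartheta\gamma',\bA(\gamma,t))+K(\omega+\delta^\alpha).
\]
For fixed $\omega$ and $\rho$ the function $Y$ is bounded. Average over $[-k,0]$ and let $k\to\infty$.
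\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Estimate \eqref{rate} follows from Propositions \ref{lower} and \ref{upper}. For optimality, let $\Omega=(0,1)$, $\bD=\mathbf I$ and $\bA=\bA_0(t)-x^\alpha\mathbf I$, where
\[
\bA_0=\begin{pmatrix}-a&ae^{-f}\\(1-a)e^{f}&a-1\end{pmatrix},\qquad f=\sin2\pi t,\qquad a=\frac12+\frac14\cos2\pi t .
\]
Since $\bA_0(1,e^f)^{\rm T}=0$, we have $\mu(\bA)=-x^\alpha$. Thus $\underline C=C_*=0$ and $C\equiv0$.

Variables separate, so $\lambda=\lambda_0(\omega)+\lambda_1(\rho)$. Here $\lambda_0$ is the periodic principal eigenvalue of $\omega\partial_t-\bA_0$, and $\lambda_1$ is the first Neumann eigenvalue of $-\rho\partial_x^2+x^\alpha$. Put $b=\int_0^1af'\dd t>0$. The periodic function
\[
\bm\psi=\exp\Big(bt-\int_0^taf'\Big)\,\big(1,\ e^f(1-\omega f')\big)^{\rm T}
\]
satisfies $(\omega\partial_t-\bA_0)\bm\psi=(b\omega+O(\omega^2))\bm\psi$ componentwise. So $\lambda_0=b\omega+O(\omega^2)$.

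The scaling $x=\delta y$ shows that $\lambda_1/\delta^\alpha$ is the first Neumann eigenvalue of $-\partial_y^2+y^\alpha$ on $(0,1/\delta)$. Splitting the Rayleigh quotient at $y=1$ bounds it from below by a positive constant. Hence $\lambda-C\ge\kappa(\omega+\delta^\alpha)$ for small $\omega$ and $\rho$.
\end{proof}

\begin{remark}
If $a=\frac12-\frac14\cos2\pi t$ in this example, then $b<0$. Hence $\lambda<C$ when $\omega$ is small and $\rho$ is much smaller. So the inequality $\lambda\ge C(\omega/\sqrt\rho)$ of \cite[Theorem 1.3]{Liu} does not extend to non-symmetric matrices.
\end{remark}

We turn to matrices that are irreducible only on a dense set. Here the weights $\pi(t)$ stay in one irreducible block most of the time, and change only during short visits to that set.

\begin{proposition}\label{dense}
Let $\bA$ be irreducible on a dense subset of $\Omega\times\R$. If $(\omega,\rho)\to(0,0)$ and $\vartheta\to\vartheta_0\in[0,\infty]$, then $\limsup\lambda(\omega,\rho)\le C(\vartheta_0)$.
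\end{proposition}

\begin{proof}
{\it Step 1. Choice of a curve.} Fix $\tau>0$. There are an integer $k$ and a $k$-periodic piecewise affine curve $\gamma$ in $\Omega$ with
\[
\frac1k\int_0^kL(\vartheta_0\gamma',\bA(\gamma,t))\dd t\le C(\vartheta_0)+\tau .
\]
If $\vartheta_0=\infty$, we take $\gamma$ constant and read $\vartheta_0\gamma'$ as $0$. If $\vartheta_0=0$, we approximate the curve used in Lemma \ref{Cprop}. Otherwise, take an almost minimizer on $[0,k-1]$ with $k$ large, and close it up in unit time at bounded cost. Then push it slightly into $\Omega$ along $-\nabla\zeta$ and interpolate linearly. This is allowed because the action is continuous in $H^1$.

Subdivide the time interval finely. On each piece, let $\bB$ be the entrywise infimum of $\bA$ over a small neighborhood of the product of the spatial segment and the time interval. Replacing $\bA$ by these constant cooperative matrices costs at most another $\tau$.

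Now $H(\cdot,\bB)=\max_JH(\cdot,\bB_J)$, where $\bB_J$ runs over the irreducible diagonal blocks of $\bB$, singletons included, and $\bD$ is restricted accordingly. Let $\xi=\vartheta_0\gamma'$ on the piece, and let $p$ be the maximizer in $L(\xi,\bB)$. Then $\xi$ lies in the convex hull of the vectors $\nabla_pH(p,\bB_J)$ over the blocks attaining the maximum. These vectors are positive multiples of $p$. So two of them, $\xi'$ and $\xi''$, satisfy
\[
\xi=a\xi'+(1-a)\xi'',\qquad L(\xi,\bB)=aL(\xi',\bB_{J'})+(1-a)L(\xi'',\bB_{J''})
\]
for some $a\in[0,1]$. If $\xi\ne0$, traverse the same segment with velocities $\xi'/\vartheta_0$ and $\xi''/\vartheta_0$ for the fractions $a$ and $1-a$ of the time. If $\xi=0$, leave the piece unchanged and use one block.

We obtain times $t_0<\dots<t_m=t_0+k$ such that $\vartheta_0\gamma'=\xi_l$ is constant on $[t_{l-1},t_l]$. We also obtain irreducible matrices $\bB_l$, indexed by sets $J_l$, such that $(a_{ij})_{i,j\in J_l}\ge\bB_l$ near the $l$-th piece of the graph of $\gamma$, and
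\begin{equation}\label{poly}
\sum_l(t_l-t_{l-1})L(\xi_l,\bB_l)\le k\,(C(\vartheta_0)+2\tau).
\end{equation}
These properties survive small translations of the graph in $(x,t)$. The set where $\bA$ is irreducible is open and dense. After such a translation we may therefore assume that it contains all the vertices $(\gamma(t_l),t_l)$.

{\it Step 2. Choice of weights.} Let $\sigma>0$ be small. From now on, constants may depend on $\tau$ but not on $\sigma$. Let $q_l$ attain the minimum in \eqref{Lmin} for $(\xi_l,\bB_l)$. On $[t_{l-1}+\sigma,t_l-\sigma]$ set $\pi(t)=\pi(q_l,\bB_l)$, extended by zero outside $J_l$. Set $\pi(t_l)=(1/n,\dots,1/n)$, interpolate linearly, and extend $k$-periodically. We apply Lemma \ref{avg} with $\delta=\sqrt\eps$, for $\delta$ small and $\omega\le\sigma$.

On $[t_{l-1}+\sigma,t_l-\sigma]$ we have $\pi'=0$ and $\xi\to\xi_l$. In \eqref{master} we may discard the terms with $j\notin J_l$ and replace the remaining $a_{ij}$ by the entries of $\bB_l$. Then \eqref{Phi} and Lemma \ref{matrix}(ii), which is trivial for a singleton, give
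\[
\lambda\le\omega Y'+L(\xi_l,\bB_l)+K\frac\eps\delta X-\kappa X^2+o(1)\le\omega Y'+L(\xi_l,\bB_l)+o(1).
\]

For $|t-t_l|<\sigma$, the values of $\bA$ on the ball of averaging lie in a fixed compact set of irreducible matrices. Also $|\pi'|\le K/\sigma$, and $\min_i\pi_i\ge\underline\pi(t):=(\sigma-|t-t_l|)/(n\sigma)$. By \eqref{master}, \eqref{edge} and the bound $\Phi\le|\xi|^2/(4\dl)$,
\[
\lambda\le\omega Y'+K+\sup_{r\ge0}\big\{Kr-\beta\underline\pi(t)e^{r/n}\big\}\le\omega Y'+K\big(1+|\log\underline\pi(t)|\big).
\]
The last term has integral at most $K\sigma$ over these intervals.

Integrate over one period of $Y$ and use \eqref{poly}. This gives $\limsup\lambda\le C(\vartheta_0)+2\tau+K\sigma$. Let $\sigma\to0$, and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The properties of $C$ were proved in Lemma \ref{Cprop}.

{\it Step 1. Part} (i). By Proposition \ref{dense} and the continuity of $C$ on the compact interval $[0,\infty]$, we have $\limsup(\lambda-C(\vartheta))\le0$. Conversely, let $\bA'\ge\bA$ be smooth and periodic, with positive off-diagonal entries. By Proposition \ref{lower},
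\[
\lambda_{\bA}\ge\lambda_{\bA'}\ge C_{\bA'}(\vartheta)-K_{\bA'}(\omega+\rho^{1/3}).
\]
Let $(\omega,\rho)\to(0,0)$, and then let $\bA'\to\bA$. Lemma \ref{Cprop} gives $\liminf(\lambda-C(\vartheta))\ge0$.

{\it Step 2. Part} (ii). Suppose $\bM$ is reducible on a nonempty open set. This set is covered by the finitely many closed sets
\[
Z_J=\{(x,t):m_{ij}(x,t)=0\text{ for all }i\in J,\ j\notin J\},\qquad\emptyset\ne J\subsetneq\{1,\dots,n\}.
\]
So some $Z_J$ has an interior point $(x_0,t_0)\in\Omega\times\R$. Let $\overline m=\max_i\|m_{ii}\|_\infty$. Choose a smooth periodic $u\ge0$, supported in $Z_J$ and away from $\partial\Omega$, with $\min_tu(x_0,t)=0$ and $\max_tu(x_0,t)=\overline m+1$. Define
\[
c_i=-\partial_tu-\du|\nabla u|^2,\quad\psi_i=e^{-u/\omega}\quad(i\in J),\qquad c_i=0,\quad\psi_i=1\quad(i\notin J).
\]
Then $(\bM\bm\psi)_i=\sum_jm_{ij}(\psi_j-\psi_i)$ vanishes for $i\in J$ and is nonpositive for $i\notin J$. So $(\cL\bm\psi)_i\ge0$ for $i\notin J$. For $i\in J$ and $\omega\ge\sqrt\rho$,
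\[
\frac{(\cL\bm\psi)_i}{\psi_i}=\frac\rho\omega d_i\Delta u+\Big(\du-\frac{\rho}{\omega^2}d_i\Big)|\nabla u|^2\ge-K\sqrt\rho .
\]
Hence $\lambda\ge-K\sqrt\rho$ by \eqref{comp}.

We may take $u$ independent of $x$ near $x_0$, by choosing a product of cutoff functions. Then
\[
\mu(\bA(x_0,t))\ge\max_ia_{ii}(x_0,t)\ge(-\partial_tu(x_0,t))_+-\overline m .
\]
Integrating in $t$ gives $C_*\le-1$. Thus $\lambda\ge C_*+1-K\sqrt\rho$, and \eqref{lim} fails because $C\le C_*$.
\end{proof}

\section{\bf Monotonicity of the principal eigenvalue}\label{S4}

We perturb $c$ around $0$. The first variation yields an invariant density that does not depend on time. The second variation contains a term that is odd under time reversal, and this term vanishes only under detailed balance. It is an analogue of the geometric phase of slowly driven Markov chains \cite{SN}.

\begin{proof}[Proof of Theorem \ref{thmC}]
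Assume (ii). Conjugation by ${\rm diag}(\sqrt{\pi_i})$ preserves $\bD$ and $\lambda$, and makes $\bA$ symmetric. For symmetric fully coupled matrices, $\lambda$ is non-decreasing in $\omega$ by \cite[Theorem 1.4]{Liu}, whose proof does not use pointwise irreducibility. This gives (i).

Conversely, suppose monotonicity holds for all smooth $c$ of small supremum norm. By approximation it holds for all small continuous $c$. We shall prove (ii). Write $\lambda(\omega;c)$ for the principal eigenvalue, and let $Q_t=\rho\bD\Delta+\bM(\cdot,t)$ with Neumann conditions. Fix $p>N+2$. Let $\mathcal Z$ be the space of periodic $z\in C(\R;W^{2,p}(\Omega)^n)$ with $\partial_\nu z=0$ and $\Delta z$ continuous on $\overline\Omega\times\R$. Define
\[
c[z]_i=-e^{-z_i}(Q_te^z)_i=-\rho d_i(\Delta z_i+|\nabla z_i|^2)-\sum_jm_{ij}(e^{z_j-z_i}-1).
\]

{\it Step 1. A sign condition.} Let $z\in\mathcal Z$ be smooth in $t$. The test function $e^z$ in \eqref{comp} gives $|\lambda(\omega;c[z])|\le\omega\|\partial_tz\|_\infty$, so this eigenvalue tends to $0$ as $\omega\to0$. By monotonicity,
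\begin{equation}\label{sign}
\lambda(\omega;c[z])\ge0\qquad\text{for all }\omega>0,\text{ provided }c[z]\text{ is small.}
\end{equation}
Mollification in $t$ extends \eqref{sign} to all $z\in\mathcal Z$ with $c[z]$ small.

{\it Step 2. The first variation.} For $c=0$ the principal eigenvalue is $0$, with eigenfunction $\mathbf1=(1,\dots,1)$. Since it is simple, the principal eigenpair for $c[sz]$ is analytic in $s$ near $0$, with the eigenfunction in $W^{2,1}_p$. Let $\pi>0$ be the adjoint eigenfunction for $\omega=1$ and $c=0$, with $\int_0^1\!\int_\Omega\sum_i\pi_i=1$. By \eqref{sign},
\[
0=\frac{\rm d}{{\rm d}s}\lambda(1;c[sz])\Big|_{s=0}=\int_0^1\!\!\int_\Omega\pi\cdot Q_tz=\int_0^1\!\!\int_\Omega\pi\cdot\partial_tz
\]
for all smooth $z\in\mathcal Z$. So $\pi=\pi(x)$.

Put $(f,g)=\sum_i\int_\Omega\pi_if_ig_i$. The adjoint equation now says that $(\mathbf1,Q_tf)=0$ for all $t$ and all $f$ in the domain of $Q_t$. Define
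\[
\cE_t(f,g)=\rho\sum_id_i\int_\Omega\pi_i\nabla f_i\cdot\nabla g_i+\frac12\sum_{i,j}\int_\Omega\pi_im_{ij}(f_j-f_i)(g_j-g_i).
\]
Applying the adjoint equation to the componentwise product $fg$ gives
\begin{equation}\label{Dir}
(Q_tf,g)+(f,Q_tg)=-2\cE_t(f,g).
\end{equation}
Applying it to $f$ and expanding the exponential gives, for small $f$,
\begin{equation}\label{cub}
(\mathbf1,c[f])=-\cE_t(f,f)+O(\|f\|_\infty^3).
\end{equation}

{\it Step 3. Inverting $Q_t$.} For fixed $t$, draw an edge $i\to j$ if $m_{ij}(\cdot,t)\not\equiv0$. For a set $J$ of indices, the identity $(\mathbf1,Q_t\mathbf1_J)=0$ reads
\[
\sum_{i\in J,\,j\notin J}\int_\Omega\pi_im_{ij}=\sum_{i\notin J,\,j\in J}\int_\Omega\pi_im_{ij}.
\]
So if no edge leaves $J$, then none enters it. Hence there are no edges between distinct strongly connected components. Edges persist under small changes of $t$. Therefore every time interval contains an open subinterval $I$, of length less than $1$, on which the graph is constant. Fix such an $I$.

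Call $f$ centered if $(f,\mathbf1_J)=0$ for every component $J$. Let $\mathcal H$ be the space of centered functions in $H^1(\Omega)^n$. For $t\in I$, the form $\cE_t(f,f)$ vanishes exactly on the span of the $\mathbf1_J$. By Rellich's theorem, $\cE_t$ is an equivalent inner product on $\mathcal H$.

The operator $Q_t$ is Fredholm of index zero. By \eqref{Dir} its kernel is the span of the $\mathbf1_J$. Its range consists of centered functions, because $(\mathbf1_J,Q_tf)=(\mathbf1,Q_t(\mathbf1_Jf))=0$. Hence $-Q_t$ has an inverse $G_t$ on centered functions. It maps $L^2$ to $H^2$ and $L^p$ to $W^{2,p}$, and it is norm continuous in $t\in I$. In particular, $G_t$ is compact and injective on $\mathcal H$.

{\it Step 4. The second variation.} Let $w\in\mathcal Z$ be smooth, centered for each $t$, and supported in $I$ modulo $1$. Put $z=w+\omega G_t\partial_tw$. Then $z\in\mathcal Z$ and
\begin{equation}\label{lin}
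\omega\partial_tw-Q_tw+Q_tz=0 .
\end{equation}
Write the principal eigenfunction for $c[sz]$ as $e^{w_s}$, with $w_0=0$. In each component,
\begin{equation}\label{ws}
\lambda(\omega;c[sz])=\omega\partial_tw_s+c[w_s]-c[sz].
\end{equation}
By \eqref{sign}, the left side has derivative zero at $s=0$. So $\partial_sw_s|_{s=0}$ solves \eqref{lin}, and by simplicity it differs from $w$ by a multiple of $\mathbf1$. Integrating \eqref{ws} against $\pi$ and using \eqref{cub}, we get
\[
\lambda(\omega;c[sz])=s^2\int_0^1\big[\cE_t(z,z)-\cE_t(w,w)\big]\dd t+O(|s|^3).
\]
The integral is nonnegative by \eqref{sign}. Dividing it by $2\omega$ and letting $\omega\to0$ gives
\[
\int_I\cE_t(w,G_t\partial_tw)\dd t\ge0 .
\]

Take $w=\chi(t)(f\cos kt+g\sin kt)$ on $I$, where $\chi\in C_c^\infty(I)$, and $f,g\in\mathcal H$ are smooth and satisfy the Neumann condition. Divide by $k$ and let $k\to\infty$. The Riemann-Lebesgue lemma gives
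\[
\int_I\chi^2\big[\cE_t(f,G_tg)-\cE_t(g,G_tf)\big]\dd t\ge0 .
\]
Exchanging $f$ and $g$ shows that the bracket vanishes on $I$. Such $f,g$ are dense in $\mathcal H$, so $G_t$ is self-adjoint on $(\mathcal H,\cE_t)$.

{\it Step 5. Detailed balance.} Fix $t\in I$. By the spectral theorem, $\mathcal H$ has an $\cE_t$-orthonormal basis $\{f_k\}$ with $Q_tf_k=-\sigma_kf_k$. By \eqref{Dir},
\[
(\sigma_k+\sigma_l)(f_k,f_l)=2\cE_t(f_k,f_l).
\]
Hence all $\sigma_k$ are positive, and the $f_k$ are also orthogonal for $(\cdot,\cdot)$. It follows that $G_t$ is symmetric for $(\cdot,\cdot)$, and therefore so is $Q_t$.

Test this symmetry with $f\mathbf e_i$ and $g\mathbf e_j$, where $f,g\in C_c^\infty(\Omega)$ are scalar. For $i\ne j$ we get $\pi_im_{ij}=\pi_jm_{ji}$. For $i=j$ we get $\int_\Omega\nabla\pi_i\cdot(g\nabla f-f\nabla g)=0$. The choice $f=x_ag$ gives $\int_\Omega g^2\partial_{x_a}\pi_i=0$ for $a=1,\dots,N$, so $\pi_i$ is constant.

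The union of the intervals $I$ is dense, and $\pi$ does not depend on $I$. By continuity, (ii) holds for all $t$.
\end{proof}

\section{\bf Level sets near the origin}\label{S5}

\begin{proof}[Proof of Corollary \ref{cor}]
A concave non-decreasing function has positive slope wherever it lies below its supremum. By Lemma \ref{Cprop}, the root $\vartheta_\ell$ therefore exists and is unique. Choose $\vartheta_1>\vartheta_\ell$ with $C(\vartheta_1)<C_*$. Concavity in $\vartheta^2$ gives
\[
|C(\vartheta)-\ell|\ge\kappa|\vartheta^2-\vartheta_\ell^2|\ge\kappa\vartheta_\ell|\vartheta-\vartheta_\ell|\qquad\text{for }0<\vartheta\le\vartheta_1,
\]
and $C(\vartheta)-\ell$ has the sign of $\vartheta-\vartheta_\ell$.

Let $\vartheta=\omega/\sqrt\rho$ with $\rho\le1$. If $\vartheta\le\vartheta_1$, then $\omega\le\vartheta_1\sqrt\rho$, and \eqref{rate} gives $|\lambda-C(\vartheta)|\le K\rho^{\frac{\alpha}{2+\alpha}}$. So $\lambda-\ell$ has the sign of $\vartheta-\vartheta_\ell$ once $|\vartheta-\vartheta_\ell|$ exceeds a fixed multiple of $\rho^{\frac{\alpha}{2+\alpha}}$. If $\vartheta\ge\vartheta_1$, then
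\[
\lambda\ge C(\vartheta_1)-K\big(\omega+\rho^{\frac{\alpha}{2+\alpha}}\big)>\ell
\]
for all $\omega,\rho<r$, provided $r$ is small.
\end{proof}

\end{document}
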